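\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.4cm,right=2.4cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
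\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\ssslash}{{/\!\!/\!\!/}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}

\title{The emptiness problem for hyperk\"ahler slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperk\"ahler manifold $M$ with a tri-Hamiltonian action of a compact semisimple group $K$ has one hyperk\"ahler slice for each nilpotent orbit of $G=K_{\C}$. Crooks and van Pruijssen asked which of these slices are non-empty, and they treated the regular slice in $T^*(G/H)$. We answer the question for every slice and every connected $M$ that is either complete or acted upon holomorphically by $G$. The non-empty slices correspond to the orbits in the closure of one nilpotent orbit, which is induced from the Jordan decomposition of a generic value of the complex moment map. The proof removes the K\"ahler potential from Bielawski's slice theorem. For $M=T^*(G/H)$, we determine this orbit for all reductive subgroups $H$ and describe the connected components of every slice in terms of the little Weyl group.
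\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $K$ be a compact, connected, semisimple Lie group with complexification $G$. To an $\fsl_2$-triple $\tau=(\xi,h,\eta)$ in $\fg=\mathrm{Lie}(G)$ one attaches the nilpotent orbit $\cO_\tau:=G\cdot\xi$ and the Slodowy slice $S_\tau:=\xi+\fg_\eta$. Bielawski \cite{Bie97} used Nahm's equations to put a $K$-invariant hyperk\"ahler metric on $G\times S_\tau$. Any hyperk\"ahler manifold $M$ with a tri-Hamiltonian $K$-action then has a \emph{hyperk\"ahler slice}
$$M_\tau:=(M\times(G\times S_\tau))\ssslash K.$$
Monopole moduli spaces and several gravitational instantons arise in this way \cite{Bie17}. The construction may also return the empty set. Crooks and van Pruijssen \cite[\S1.1]{CvP} raised the \emph{emptiness problem} of classifying the pairs $(M,\tau)$ for which it does not.

Expecting the general problem to be intractable, they took $\tau$ to be regular and $M=T^*(G/H)$ with $H$ reductive. They proved that $M_\tau\neq\emptyset$ exactly when $(G,H)$ is \emph{$\fa$-regular}, i.e.\ when the Cartan space $\fa$ of $G/H$ contains a regular element. This is also equivalent to the generic stabilizer having an abelian identity component. They went on to classify the $\fa$-regular pairs with $H$ a Levi subgroup or a spherical subgroup. Benoist and Kobayashi \cite{BK3,BK4} have since shown that the same condition characterizes the temperedness of $L^2(G/H)$, and their classification covers every reductive $H$. Bielawski \cite{Bie17} decided the emptiness of regular slices in certain products of two adjoint orbits. All of these results concern a regular triple and a special family of manifolds.

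The usual approach to $M_\tau$ is Bielawski's slice theorem \cite{Bie97}, which identifies it with $\mu^{-1}(S_\tau)$ for the complex moment map $\mu:M\to\fg$. This theorem has two hypotheses: the action must extend holomorphically to $G$, and the first K\"ahler form must have a global potential that is bounded below on $G$-orbits. Both are retained in the recent account \cite[\S1.2]{CLM}. The second already fails for some of the standard metrics on adjoint orbits, and a separate argument is given in \cite{Bie17} for semisimple orbits of $\mathrm{GL}_n$.

\subsection{Description of results}
Let $M$ be connected. Assume either that $M$ is complete or that the $K$-action extends to a holomorphic $G$-action. The second case includes all the $(G,K)$-hyperk\"ahler varieties of \cite{CvP}. We prove that
$$M_\tau\cong\mu^{-1}(S_\tau)$$
as holomorphic symplectic manifolds for every $\tau$, with no further hypothesis (Theorem \ref{thm:slice}). We then solve the emptiness problem. Let $s+n$ be the Jordan decomposition of $\mu(m)$ at a generic point $m\in M$, and let $\cO_M$ be the nilpotent orbit induced from the orbit of $n$ in the Levi subalgebra $\fg_s$. Our main result (Theorem \ref{thm:main}) is that
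\begin{equation}\label{eq:main}
M_\tau\neq\emptyset\ \Longleftrightarrow\ \cO_\tau\subseteq\overline{\cO_M}.
\end{equation}
The regular slice is non-empty if and only if the stabilizer $\fg_m$ is abelian, so this criterion of \cite{CvP} is not special to cotangent bundles. If $M$ is complete, then $\cO_M$ does not depend on the choice of complex structure. If both assumptions on $M$ are dropped, there need not be any orbit satisfying \eqref{eq:main} (Example \ref{ex:sharp}).

For $M=T^*(G/H)$ with $H$ any reductive subgroup, we obtain the following.
\begin{itemize}
\item The orbit $\cO_M$ is the Richardson orbit of $Z_G(\fa)$ (Proposition \ref{prop:rich}).
\item The connected components of $M_\tau$ are indexed by the orbits of the little Weyl group on the set of components of a Spaltenstein variety (Theorem \ref{thm:components}).
\item Table \ref{table} decides the emptiness of $M_\tau$ for every triple $(G,H,\tau)$ (Theorem \ref{thm:classification}).
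\end{itemize}

The slice theorem rests on a uniform lower bound for the fundamental vector fields on $G\times S_\tau$. This bound replaces the potential in a Kempf--Ness argument; see \cite{MayKN} for Kempf--Ness theorems based on the growth of potentials. The algebraic ingredients are due to others. We use the work of Borho and Kraft \cite{BoKr} on induced orbits, Knop's description of the moment map of a cotangent bundle \cite{Kn90,Kn94}, and Losev's list of Cartan spaces \cite{Los}. It is known that the nilpotent part of $\overline{G\cdot\fa}$ is the closure of a Richardson orbit; see \cite{Pan} for a recent use of this fact.

\subsection{Organization}
Section \ref{sec:prelim} fixes conventions and collects facts about Slodowy slices and Bielawski's metric. Section \ref{sec:complete} reduces the case of a complete manifold to that of a holomorphic $G$-action. Section \ref{sec:slice} proves the slice theorem and the criterion \eqref{eq:main}. Section \ref{sec:spherical} is devoted to $T^*(G/H)$ and ends with the classification.

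\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperk\"ahler manifolds}
We write $b$ for the metric of a hyperk\"ahler manifold, $I_1,I_2,I_3=I_1I_2$ for its complex structures, and $\omega_\ell=b(I_\ell\cdot,\cdot)$ for its K\"ahler forms. Holomorphic notions refer to $I_1$, and the holomorphic symplectic form is $\omega_2+i\omega_3$.

A \emph{hyperk\"ahler $K$-manifold} is a hyperk\"ahler manifold $M$ with a structure-preserving $K$-action and an equivariant moment map $\mu_\HK=(\mu_1,\mu_2,\mu_3):M\to(\fk^*)^{\oplus3}$. If $\tilde z$ is the fundamental vector field of $z\in\fk$, then
\begin{equation}\label{eq:grad}
\grad\mu_\ell^z=I_\ell\tilde z.
\end{equation}
The Killing form identifies $\fg^*$ with $\fg$, and $\mu:=\mu_2+i\mu_3:M\to\fg$ is the \emph{complex moment map}. The following term is taken from \cite{MayStr}.

\begin{definition}
We call $M$ \emph{integrable} if the $K$-action extends to a holomorphic $G$-action.
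\end{definition}

In this case $\mu$ is an equivariant holomorphic moment map for $G$. Subscripts on Lie algebras will denote stabilizers and centralizers.

\subsection{Slodowy slices and induced orbits}
Let $\tau=(\xi,h,\eta)$ be an $\fsl_2$-triple, possibly zero, and let $\lambda:\C^\times\to G$ be the cocharacter with derivative $h$. We need two facts from \cite[\S7.4]{Slo}. First, the action map $G\times S_\tau\to\fg$ is a submersion. Second, the action
\begin{equation}\label{eq:contract}
t\cdot x:=t^2\Ad_{\lambda(t)^{-1}}(x),\qquad t\in\C^\times,
\end{equation}
preserves $S_\tau$ and contracts it to $\xi$ as $t\to0$. It follows that $G\cdot S_\tau$ is open in $\fg$ and stable under dilations. The next lemma records two standard consequences.

\begin{lemma}\label{lem:preimage}
Let $\psi:V\to\fg$ be a $G$-equivariant holomorphic map.
\begin{itemize}
\item[(i)] If $V$ is a complex manifold, then $\psi^{-1}(S_\tau)$ is a submanifold of codimension $\dim\cO_\tau$. If $V'\subseteq V$ is the complement of a $G$-invariant, nowhere dense analytic subset, then the inclusion $V'\cap\psi^{-1}(S_\tau)\subseteq\psi^{-1}(S_\tau)$ is bijective on connected components.
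\item[(ii)] Suppose that $V$ is a $(G\times\C^\times)$-variety and that $\psi$ is a proper morphism, equivariant for the dilation action on $\fg$. Then $\psi^{-1}(\xi)\subseteq\psi^{-1}(S_\tau)$ is bijective on connected components.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), equivariance makes $\psi$ transverse to $S_\tau$. The action map $G\times\psi^{-1}(S_\tau)\to V$ is a base change of $G\times S_\tau\to\fg$, and is therefore a submersion. Hence $\psi^{-1}(S_\tau)\setminus V'$ is a nowhere dense analytic subset of the manifold $\psi^{-1}(S_\tau)$. This proves (i).

In (ii), the action \eqref{eq:contract} lifts to $\psi^{-1}(S_\tau)$. It preserves each component of this space and of $\psi^{-1}(\xi)$. A component of $\psi^{-1}(S_\tau)$ has a closed, invariant image in $S_\tau$, so it meets $\psi^{-1}(\xi)$. Now choose disjoint open neighbourhoods of the components of $\psi^{-1}(\xi)$. By properness, their union contains the preimage of a neighbourhood of $\xi$. A sufficiently small $t$ moves any given path in $\psi^{-1}(S_\tau)$ into this preimage. No such path can therefore join two different components of $\psi^{-1}(\xi)$.
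\end{proof}

Let $L\subseteq G$ be a Levi subgroup and $n\in\fl$ a nilpotent element. Write $\fz(\fl)$ for the centre of $\fl$, and set $\fz(\fl)^\circ:=\{s\in\fz(\fl):\fg_s=\fl\}$. The \emph{decomposition classes}
$$\cD(\fl,n):=G\cdot(\fz(\fl)^\circ+n)$$
form a finite partition of $\fg$ into smooth, irreducible, locally closed subvarieties. The tangent space at $x\in\fz(\fl)^\circ+n$ is $[\fg,x]+\fz(\fl)$ (see \cite{BoKr,Bro}).

Choose a parabolic subgroup $P=LU$ with unipotent radical $U$. The set $G\cdot(\overline{L\cdot n}+\fu)$ is the closure of one nilpotent orbit, the \emph{induced orbit} $\Ind(\fl,n)$. It is independent of $P$ and has dimension $\dim\fg-\dim\fl_n$ (see \cite{LS}). One calls $\Ind(\fl,0)$ the \emph{Richardson orbit} of $\fl$. We write $\cO\le\cO'$ to mean $\cO\subseteq\overline{\cO'}$. The following is essentially contained in \cite{BoKr}.

\begin{lemma}\label{lem:induced}
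If $x\in\cD(\fl,n)$, then $x\in G\cdot S_\tau$ if and only if $\cO_\tau\le\Ind(\fl,n)$.
\end{lemma}

\begin{proof}
We may take $x=s+n$ with $s\in\fz(\fl)^\circ$. Since $\mathrm{ad}_x$ is invertible on $\fu$, we have $U\cdot x=x+\fu$ and $P\cdot x=s+L\cdot n+\fu$. The orbit $L\cdot n$ is stable under dilations and $G/P$ is complete, so that
$$C:=\overline{\C^\times(G\cdot x)}=G\cdot(\C s+\overline{L\cdot n}+\fu).$$
An element of $cs+\overline{L\cdot n}+\fu$ has semisimple part conjugate to $cs$. The nilpotent elements of $C$ thus form $\overline{\Ind(\fl,n)}$. If $x\in G\cdot S_\tau$, then \eqref{eq:contract} shows that $\xi\in C$. Conversely, if $\xi\in C$, then the open set $G\cdot S_\tau$ meets $\C^\times(G\cdot x)$. Being stable under $G$ and under dilations, it contains $x$.
\end{proof}

\subsection{Bielawski's metric}\label{sub:metric}
We recall the construction in \cite{Bie97} and \cite{Bie17}. Fix an invariant inner product on $\fk$. Consider the solutions $T=(T_0,T_1,T_2,T_3):(0,1]\to\fk^{\oplus4}$ of Nahm's equations for which $T_1,T_2,T_3$ have simple poles at $0$, with residues given by a fixed homomorphism $\mathfrak{su}_2\to\fk$ in the conjugacy class of $\tau$. Divide by the gauge transformations that equal the identity at both endpoints. The result is a hyperk\"ahler manifold, in which the squared length of a tangent vector is the infimum of $\sum_j\int_0^1|\delta T_j|^2$ over its representatives $\delta T$. The group $K$ acts through the gauge transformations that equal the identity at $0$. Up to sign, the moment map is $(T_1(1),T_2(1),T_3(1))$.

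This hyperk\"ahler $K$-manifold is integrable. As a holomorphic symplectic manifold it is $G\times S_\tau\subseteq G\times\fg\cong T^*G$. In the conventions of \cite[\S4.1]{CvP}, the $G$-action is $g\cdot(g',y)=(g'g^{-1},y)$ and the complex moment map is $(g,y)\mapsto-\Ad_{g^{-1}}(y)$.

\begin{lemma}\label{lem:bound}
For each $z\in\fk$, the inequality $b(\tilde z,\tilde z)\ge|z|^2$ holds at every point of $G\times S_\tau$.
\end{lemma}

\begin{proof}
The representatives of $\tilde z$ at $T$ are the infinitesimal gauge transformations
$$\big(-\dot v-[T_0,v],\ [v,T_1],\ [v,T_2],\ [v,T_3]\big),\qquad v(0)=0,\quad v(1)=z.$$
Since $[T_0,v]$ is orthogonal to $v$, we have $\frac{d}{dt}|v|\le|\dot v+[T_0,v]|$ almost everywhere. Integrating and applying the Cauchy--Schwarz inequality gives $|z|^2\le\int_0^1|\dot v+[T_0,v]|^2$.
\end{proof}

\section{The hyperk\"ahler geometry of complete manifolds}\label{sec:complete}

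This section supplies the following auxiliary fact.

\begin{proposition}\label{prop:integrable}
A complete hyperk\"ahler $K$-manifold is integrable.
\end{proposition}

We show that the lifetime of a flow line is a superharmonic function of the complex structure. The idea of exploiting superharmonicity of a lifetime comes from Forstneri\v{c}'s work on Stein manifolds \cite{For}, and the use of a partial Legendre transform follows Kiselman \cite{Kis}.

\subsection{A differential inequality}
Let $M$ be complete, and let $X$ be a Killing field that preserves each $I_\ell$. Suppose that $\phi=(\phi_1,\phi_2,\phi_3):M\to\R^3$ satisfies $\grad\phi_\ell=I_\ell X$. Set $I_v:=\sum v_\ell I_\ell$ for $v\in\R^3$. The endomorphism $A:=\nabla X$ is skew-symmetric and commutes with every $I_v$.

For $m\in M$ and $\zeta\in S^2$, let $a(m,\zeta)\in(0,\infty]$ be the forward lifetime of the integral curve of $I_\zeta X$ through $m$. We wish to prove that $a\equiv\infty$. Replacing $M$ by $M\times\HH$ and adding to $X$ a constant unit vector field on $\HH$ does not affect this claim. We may thus assume that $|X|\ge1$.

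Fix $m$, normalize $\phi$ so that $\phi(m)=0$, and abbreviate $a(m,\zeta)$ to $a(\zeta)$. The integral curves through $m$ give a smooth map $\gamma(t,\zeta)$ on the set $\{0\le t<a(\zeta)\}$, which is open in $[0,\infty)\times S^2$. Define
$$f(t,\zeta):=\int_0^t|X(\gamma(t',\zeta))|^2\,dt',\qquad\Psi(t,\zeta):=\int_0^tf(t',\zeta)\,dt'.$$
Below, $df$ and $\Delta$ are the differential and the Laplacian on the unit sphere $S^2$, with the first variable held fixed.

\begin{lemma}\label{lem:inequality}
We have $\Delta\Psi+2\Psi\ge(f^2+|df|^2)/\partial_tf$.
\end{lemma}

\begin{proof}
For $v\in T_\zeta S^2$, let $Y_v$ be the derivative of $\gamma$ in the direction $v$. It vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:variation}
\nabla_tY_v=I_\zeta AY_v+I_vX.
\end{equation}
Take $v$ to be a unit vector and put $v':=\zeta\times v$, so that $I_{v'}=I_\zeta I_v$. Then $I_\zeta Y_v$ solves \eqref{eq:variation} for $v'$, and hence $Y_{v'}=I_\zeta Y_v$.

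Since $d\phi(I_\zeta X)=|X|^2\zeta$, we have $\phi(\gamma(t,\zeta))=f(t,\zeta)\zeta$. Differentiating this in the directions $v$ and $v'$ gives
\begin{equation}\label{eq:products}
b(I_\zeta X,Y_v)=df(v),\qquad b(I_vX,Y_v)=f,\qquad b(X,Y_v)=b(I_\zeta X,Y_{v'})=df(v').
\end{equation}
The vectors $I_\zeta X$, $I_vX$ and $X$ are orthogonal, and each has squared length $\partial_tf$. Therefore
\begin{equation}\label{eq:bessel}
|Y_v|^2\ge(f^2+|df|^2)/\partial_tf.
\end{equation}

The last identity in \eqref{eq:products} says that $\gamma(t,\cdot)$ pulls the one-form $b(X,\cdot)$ back to $v\mapsto df(\zeta\times v)$. We take exterior derivatives and evaluate on $(v,v')$. This gives $2b(AY_v,I_\zeta Y_v)=-\Delta f$, i.e.\ $2b(I_\zeta AY_v,Y_v)=\Delta f$. By \eqref{eq:variation} and \eqref{eq:products},
$$\partial_t|Y_v|^2=2b(I_\zeta AY_v,Y_v)+2b(I_vX,Y_v)=\Delta f+2f.$$
Thus $|Y_v|^2=\Delta\Psi+2\Psi$, and the lemma follows from \eqref{eq:bessel}.
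\end{proof}

\subsection{The complexified action}

\begin{lemma}\label{lem:constant}
The lifetime $a(\zeta)$ is independent of $\zeta$.
\end{lemma}

\begin{proof}
We first claim that $f(\cdot,\zeta)$ maps $[0,a(\zeta))$ diffeomorphically onto $[0,\infty)$. Since $\partial_tf\ge1$, this is clear if $a(\zeta)=\infty$. Suppose that $a(\zeta)<\infty$ and that $f(\cdot,\zeta)$ is bounded. The integral curve then has length at most $(a(\zeta)\sup f(\cdot,\zeta))^{1/2}<\infty$. It converges because $M$ is complete, which contradicts its maximality. The claim follows.

Let $\sigma(\cdot,\zeta)$ be the inverse of $f(\cdot,\zeta)$. On $(0,\infty)\times S^2$, consider the smooth function
$$F(r,\zeta):=r\sigma(r,\zeta)-\Psi(\sigma(r,\zeta),\zeta)=\int_0^r\sigma(r',\zeta)\,dr'.$$
Evaluating $f$, $\Psi$ and their derivatives at $t=\sigma(r,\zeta)$, the chain rule gives
$$\partial_rF=\sigma,\qquad\partial_r^2F=1/\partial_tf,\qquad\Delta F=-\Delta\Psi+|df|^2/\partial_tf.$$
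We also have $f=r$ and $\Psi=r\partial_rF-F$. Lemma \ref{lem:inequality} therefore becomes
$$r^2\partial_r^2F-2r\partial_rF+2F+\Delta F\le0.$$
The left-hand side is $r^4$ times the Euclidean Laplacian of the function $u(r\zeta):=F(r,\zeta)/r^2$. Hence $u$ is superharmonic on $\R^3\setminus\{0\}$, as is $x\mapsto cu(cx)$ for each $c>0$.

As $c\to\infty$, these functions increase to $u_\infty(r\zeta):=a(\zeta)/r$. This limit is thus lower semicontinuous and satisfies the super-mean-value inequality. If $a\not\equiv\infty$, then $a$ attains a finite minimum $a_0$ on $S^2$. The function $u_\infty(x)-a_0/|x|$ is non-negative, satisfies the same inequality, and has a zero. It vanishes identically by the minimum principle, so that $a\equiv a_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integrable}]
By Lemma \ref{lem:constant}, we may write $a(m,\zeta)=a(m)$ for all $m$ and $\zeta$. Let $m'=\gamma(t,\zeta)$ with $0<t<a(m)$. Following $I_\zeta X$ from $m'$ gives $a(m')=a(m)-t$. Following $I_{-\zeta}X=-I_\zeta X$ gives $a(m')=a(m)+t$. Hence $a(m)=\infty$, and each vector field $I_\zeta X$ is complete.

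We apply this to $X=\tilde z$ for $z\in\fk$. These vector fields preserve $I_1$, so $z+iz'\mapsto\tilde z+I_1\tilde z'$ is an infinitesimal action of $\fg$ by real holomorphic vector fields. Its image is spanned by complete vector fields. By Palais's theorem \cite[Chapter IV]{Pal}, it integrates to an action of the universal cover $\widetilde G$, and this action is holomorphic. The kernel of $\widetilde G\to G$ is the kernel of $\widetilde K\to K$, which acts trivially. The action thus descends to $G$.
\end{proof}

\section{The hyperk\"ahler slice construction}\label{sec:slice}

\subsection{The slice as a holomorphic symplectic manifold}

\begin{theorem}\label{thm:slice}
Let $M$ be a hyperk\"ahler $K$-manifold that is complete or integrable. For every $\fsl_2$-triple $\tau$, the map
$$M_\tau\to\mu^{-1}(S_\tau),\qquad[(m,(g,y))]\mapsto g\cdot m$$
is an isomorphism of holomorphic symplectic manifolds, where $\mu^{-1}(S_\tau)$ carries the restriction of $\omega_2+i\omega_3$.
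\end{theorem}

\begin{proof}
By Proposition \ref{prop:integrable}, $G$ acts holomorphically on $Q:=M\times(G\times S_\tau)$. Let $(\nu_1,\nu_2,\nu_3)$ be the hyperk\"ahler moment map of $Q$, and set
$$Z:=(\nu_2+i\nu_3)^{-1}(0)=\{(m,(g,y))\in Q:\mu(g\cdot m)=y\}.$$
We first argue as in \cite[\S4.1]{CvP}. The map $Z\to\mu^{-1}(S_\tau)$, $(m,(g,y))\mapsto g\cdot m$, is a principal $G$-bundle with section $m\mapsto(m,(e,\mu(m)))$. The holomorphic symplectic form of $Q$ restricts to a basic form on $Z$, and that of $G\times S_\tau$ vanishes on $\{e\}\times S_\tau$. The form on $Z$ is therefore the pullback of the restriction of $\omega_2+i\omega_3$ to $\mu^{-1}(S_\tau)$.

Now $M_\tau=(Z\cap\nu_1^{-1}(0))/K$, and its K\"ahler forms are induced by those of $Q$ (see \cite{HKLR}). The map in the statement thus pulls the restriction of $\omega_2+i\omega_3$ back to the holomorphic symplectic form of $M_\tau$. Both sides have complex dimension $\dim_\C M-\dim\cO_\tau$, so the map is a local diffeomorphism. It is holomorphic, because a holomorphic symplectic form determines the complex structure. It remains to show that each $G$-orbit in $Z$ meets $\nu_1^{-1}(0)$ in exactly one $K$-orbit.

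Use the inner product to regard $\nu_1$ as $\fk$-valued. For $q\in Q$ and $z\in\fk$, \eqref{eq:grad} and Lemma \ref{lem:bound} give
\begin{equation}\label{eq:convex}
\frac{d}{dt}\big\langle\nu_1(\exp(itz)\cdot q),z\big\rangle=b(\tilde z,\tilde z)\ge|z|^2.
\end{equation}
Integrating over $[0,1]$ and using the $K$-equivariance of $\nu_1$, we obtain
\begin{equation}\label{eq:proper}
|\nu_1(k\exp(iz)\cdot q)|\ge|z|-|\nu_1(q)|,\qquad k\in K,\ z\in\fk.
\end{equation}
Since $G=K\exp(i\fk)$, the function $g\mapsto|\nu_1(g\cdot q)|^2$ is proper on $G$. Let $q'\in G\cdot q$ be a point at which the minimum is attained, and put $z:=\nu_1(q')$. The derivative of $|\nu_1(\exp(itz)\cdot q')|^2$ at $t=0$ vanishes, and it is at least $2|z|^2$ by \eqref{eq:convex}. Hence $\nu_1(q')=0$. Finally, \eqref{eq:proper} applied to $q'$ shows that $k\exp(iz)\cdot q'$ lies in $\nu_1^{-1}(0)$ only if $z=0$.
\end{proof}

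\subsection{The emptiness problem}
Let $M$ be a connected hyperk\"ahler $K$-manifold that is complete or integrable. The Zariski closure of $\mu(M)$ is irreducible, because $\mu$ is holomorphic and $M$ is connected. Its generic point lies in a unique decomposition class $\cD=\cD(\fl,n)$. Then $\mu(M)\subseteq\overline\cD$, and
$$M^\circ:=\mu^{-1}(\cD)$$
is the complement of a proper analytic subset of $M$. We call its points \emph{generic}.

\begin{definition}
The \emph{nilpotent orbit of $M$} is $\cO_M:=\Ind(\fl,n)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a connected hyperk\"ahler $K$-manifold that is complete or integrable.
\begin{itemize}
\item[(i)] The slice $M_\tau$ is non-empty if and only if $\cO_\tau\le\cO_M$.
\item[(ii)] Let $m\in M^\circ$. The regular slice of $M$ is non-empty if and only if $\fg_m$ is abelian.
\item[(iii)] If $M$ is complete, then $\cO_M$ is unchanged when $(I_1,I_2,I_3)$ is rotated by an element of $\mathrm{SO}_3(\R)$.
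\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:slice} and the equivariance of $\mu$, the slice $M_\tau$ is non-empty exactly when $\mu^{-1}(G\cdot S_\tau)$ is. The latter set is open, so it is non-empty exactly when it meets the dense set $M^\circ$. Part (i) now follows from Lemma \ref{lem:induced}.

For (ii), we may translate $m$ so that $x:=\mu(m)$ lies in $\fz(\fl)^\circ+n$. The moment map condition says that $\fg_m$ is the annihilator of the image of $d_m\mu$. This image lies in $T_x\cD=[\fg,x]+\fz(\fl)$, whose annihilator is $\fg_x\cap\fz(\fl)^\perp=[\fl,\fl]_n$. Together with equivariance, this gives
\begin{equation}\label{eq:sandwich}
[\fl,\fl]_n\subseteq\fg_m\subseteq\fg_x=\fz(\fl)\oplus[\fl,\fl]_n.
\end{equation}
Hence $\fg_m$ is abelian if and only if $[\fl,\fl]_n$ is. A nilpotent element of a semisimple Lie algebra has an abelian centralizer if and only if it is regular \cite{Kos,Kur}. Since $\cO_M$ has codimension $\dim\fl_n$, the element $n$ is regular in $\fl$ if and only if $\cO_M$ is the regular orbit. Now apply (i).

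For (iii), note that $M_\tau\neq\emptyset$ if and only if $-\mu_\HK(M)$ meets the image of the hyperk\"ahler moment map of $G\times S_\tau$. This image is invariant under $\mathrm{SO}_3(\R)$. Indeed, rotating $(T_1,T_2,T_3)$ preserves Nahm's equations and changes the residues by a $K$-conjugation. A constant gauge transformation undoes this change, and the image is $K$-invariant. Rotating the complex structures of $M$ merely rotates $\mu_\HK$, so it does not alter which slices are empty. These slices determine $\cO_M$ by (i).
\end{proof}

The next example shows that one cannot discard both completeness and integrability.

\begin{example}\label{ex:sharp}
Let $\mathrm{SU}_2$ act on $\HH=\C^2$ in the standard way, and let $\tau$ be regular. The complex moment map is two-to-one over the regular nilpotent orbit, and its only other value is $0$. By Theorem \ref{thm:slice}, $\HH_\tau$ consists of two points. The zero level of the moment map on $\HH\times(G\times S_\tau)$ is thus compact, and its projection to $\HH$ omits the origin. A small open ball $D\subseteq\HH$ about the origin therefore has $D_\tau=\emptyset$. On the other hand, the slice of $D$ for the zero triple is non-empty, since $T=0$ solves Nahm's equations.

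Now take $K=\mathrm{SU}_2\times\mathrm{SU}_2$ and $M=(\HH\times D)\cup(D\times\HH)$. The slices for $(\tau,0)$ and $(0,\tau)$ are non-empty, whereas the slice for $(\tau,\tau)$ is empty. No nilpotent orbit satisfies \eqref{eq:main} for this connected manifold.
\end{example}

\section{The spherical geometry of $G/H$}\label{sec:spherical}

\subsection{The nilpotent orbit of $T^*(G/H)$}
Let $H\subseteq G$ be a reductive subgroup, conjugated so as to be the complexification of $H\cap K$. Let $\fh^\perp$ be the annihilator of $\fh$ under the Killing form. From now on
$$M=T^*(G/H)=G\times_H\fh^\perp,$$
equipped with the structure of \cite{Kro,DS}. It is a connected, integrable hyperk\"ahler $K$-manifold with $\mu([g,x])=\Ad_g(x)$ (see \cite[\S3.3]{CvP}).

Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, and let $W$ be the Weyl group. The \emph{Cartan space} $\fa\subseteq\ft\cong\ft^*$ is spanned by the weights of the $B$-semi-invariant rational functions on $G/H$. Its dimension is the rank $\rk(G/H)$. The complexity $c(G/H)$ is the codimension of a generic $B$-orbit. Put $L:=Z_G(\fa)$, and let $H_*$ be the generic stabilizer for the $H$-action on $\fh^\perp$. We use the following results of Knop \cite{Kn90,Kn94} (see also \cite[\S\S5.1--5.2]{CvP}):
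\begin{gather}
\overline{G\cdot\fh^\perp}=\overline{G\cdot\fa},\label{eq:knop}\\
\dim L=\dim H_*+\rk(G/H),\qquad 2c(G/H)+\rk(G/H)=\dim G-2\dim H+\dim H_*.\label{eq:knopdim}
\end{gather}

\begin{proposition}\label{prop:rich}
The orbit $\cO_M$ is the Richardson orbit of $\fl$, and
$$\dim\cO_M=2\big(\dim G/H-c(G/H)-\rk(G/H)\big).$$
Every non-empty slice has quaternionic dimension at least $c(G/H)+\rk(G/H)$, with equality exactly when $\cO_\tau=\cO_M$.
\end{proposition}

\begin{proof}
The set $\fa^\circ:=\{s\in\fa:\fg_s=\fl\}$ is dense in $\fa$. By \eqref{eq:knop}, the generic decomposition class is $\cD(\fl,0)$. Hence $\cO_M=\Ind(\fl,0)$, and its dimension $\dim G-\dim L$ is computed by \eqref{eq:knopdim}. The last assertion follows from Theorem \ref{thm:main}(i), since a non-empty slice has complex dimension $2\dim G/H-\dim\cO_\tau$.
\end{proof}

\begin{remark}
The orbit $\cO_M$ is regular exactly when $L=T$, or equivalently when $c(G/H)+\rk(G/H)+\dim H=\dim B$. One recovers the criteria of \cite{CvP} for the regular slice.
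\end{remark}

\subsection{Connected components}
We recall Knop's \emph{little Weyl group} $W_{G/H}\subseteq N_W(\fa)/Z_W(\fa)$ from \cite{Kn90,Kn94} and \cite[\S22]{Tim}. The composite of $\mu$ with the adjoint quotient $\fg\to\ft/W$ factors as
$$M\xrightarrow{\ \Phi\ }\fa/W_{G/H}\longrightarrow\ft/W,$$
where $\Phi$ is a dominant, $G$-invariant morphism with irreducible generic fibres.

Choose a parabolic subgroup $P=LU$ and consider the \emph{Spaltenstein variety}
$$\cP_\xi:=\{gP\in G/P:\xi\in\Ad_g(\fu)\}.$$
We now define an action of $W_{G/H}$ on its set of components. Let $E:=G\times_P(\fa+\fu)$, with its natural maps $\pi:E\to\fg$ and $q:E\to\fa$. The map $\pi$ is proper, and $\pi^{-1}(\xi)=\cP_\xi$ because $\xi$ is nilpotent. For $s\in\fa^\circ$ we have $s+\fu=U\cdot s$, so that $(\pi,q)$ gives an isomorphism
$$E^\circ:=q^{-1}(\fa^\circ)\cong\{(x,s)\in\fg\times\fa^\circ:x\in G\cdot s\}.$$
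The group $W_{G/H}$ acts on $E^\circ$ by $w\cdot(x,s)=(x,w\cdot s)$, and $\pi$ is invariant. The two parts of Lemma \ref{lem:preimage} give bijections
\begin{equation}\label{eq:pi0}
\pi_0(\cP_\xi)\cong\pi_0(\pi^{-1}(S_\tau))\cong\pi_0(E^\circ\cap\pi^{-1}(S_\tau)).
\end{equation}
We use these to transport the action to $\pi_0(\cP_\xi)$.

\begin{theorem}\label{thm:components}
For every reductive subgroup $H$ and every $\tau$, there is a bijection
$$\pi_0\big(T^*(G/H)_\tau\big)\cong\pi_0(\cP_\xi)/W_{G/H}.$$
\end{theorem}

\begin{proof}
Choose a dense, open, $W_{G/H}$-stable subset $\fa'\subseteq\fa^\circ$ on which the action is free, such that the fibres of $\Phi$ over $\fa'/W_{G/H}$ are non-empty and irreducible. Set
$$M':=\Phi^{-1}(\fa'/W_{G/H}),\qquad Y:=q^{-1}(\fa')/W_{G/H}\subseteq\fg\times(\fa'/W_{G/H}).$$
Then $Y$ is smooth, and the fibres of $Y\to\fa'/W_{G/H}$ are single $G$-orbits.

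Suppose that $\Phi(m)=[s]$ with $s\in\fa'$. By \eqref{eq:knop}, $\mu(m)$ lies in the closed set $\pi(E)$. It is thus conjugate to an element of $s'+\fu$ for some $s'\in\fa$. Its semisimple part is conjugate to both $s$ and $s'$. It follows that $s'\in\fa^\circ$, that $s'+\fu=U\cdot s'$, and hence that $\mu(m)\in G\cdot s$. We obtain a surjective, $G$-equivariant morphism
$$\theta:=(\mu,\Phi):M'\to Y.$$
Since $G\cdot s\cong G/L$, we have $\Phi^{-1}([s])\cong G\times_L\theta^{-1}(s,[s])$. This variety and the group $L$ are connected, so the fibres of $\theta$ are connected. The critical values of $\theta$ form a $G$-invariant subset that is not Zariski dense. After shrinking $\fa'$, we may therefore assume that $\theta$ is a submersion.

Let $Y_S$ be the preimage of $S_\tau$ in $Y$. The restriction $M'\cap\mu^{-1}(S_\tau)\to Y_S$ is an open surjection with connected fibres, so it is bijective on components. Theorem \ref{thm:slice} and Lemma \ref{lem:preimage}(i) now give $\pi_0(M_\tau)\cong\pi_0(Y_S)$. Finally, $Y_S$ is the quotient of $q^{-1}(\fa')\cap\pi^{-1}(S_\tau)$ by $W_{G/H}$. By Lemma \ref{lem:preimage}(i) and \eqref{eq:pi0}, its components are the $W_{G/H}$-orbits in $\pi_0(\cP_\xi)$.
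\end{proof}

\begin{corollary}
If $(G,H)$ is $\fa$-regular, then every slice of $T^*(G/H)$ is non-empty and connected. If all simple factors of $G$ have type $A$, then every non-empty slice is connected.
\end{corollary}

\begin{proof}
In both cases $G\times_P\fu\to\overline{\cO_M}$ is a proper birational morphism onto a normal variety \cite{Kos,KP}. Its fibres $\cP_\xi$ are connected by Zariski's main theorem. In the first case, $\overline{\cO_M}$ is the whole nilpotent cone.
\end{proof}

\begin{example}
Disconnected slices do occur. Let $(G,H)=(G_2,\mathrm{SL}_3)$ and let $\tau$ be subregular. Since $G/H=\mathrm{SO}_7/\mathrm{SO}_6$, we have $\mu=p\circ\mu'$, where $\mu'$ is the moment map for $\mathrm{SO}_7$ and $p:\fso_7\to\fg$ is the orthogonal projection. The image of $\mu'$ lies in the cone $C$ of matrices of rank at most two, and it contains the nilpotent orbit of Jordan type $(3,1^4)$. The non-zero elements of $\ker p$ are cross-product operators, which have rank at least four. Hence $p|_C$ is finite. The orbit $(3,1^4)$ contains a double cover of $\cO_\tau$ (see \cite{BrKo}), and so it has two points over $\xi$. By Lemma \ref{lem:preimage}(ii), these lie in different components of $C\cap p^{-1}(S_\tau)$. Thus $M_\tau\cong\mu^{-1}(S_\tau)$ is disconnected.
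\end{example}

\subsection{The classification}
The orbit $\cO_M$ depends only on the pair of Lie algebras, and we denote it by $\cO(\fg,\fh)$. If $\fri$ is an algebraic ideal of $\fh$, then $\fh^\perp\subseteq\fri^\perp$. Theorems \ref{thm:slice} and \ref{thm:main} then give
\begin{equation}\label{eq:monotone}
\cO(\fg,\fh)\le\cO(\fg,\fri).
\end{equation}
Write $\fg=\bigoplus_j\fs_j$ as a sum of simple ideals, and let $\fh_j$ be the derived algebra of $\fh\cap\fs_j$. The following reduction has a counterpart in \cite{BK3} for the regular orbit.

\begin{lemma}\label{lem:reduction}
We have $\cO(\fg,\fh)=\prod_j\cO(\fs_j,\fh_j)$.
\end{lemma}

\begin{proof}
The projection of $\fh^\perp$ to $\fs_j$ is the annihilator of $\fh\cap\fs_j$ in $\fs_j$. The components of a generic element of $\fh^\perp$ are therefore generic in these annihilators, and $\cO(\fg,\fh)=\prod_j\cO(\fs_j,\fh\cap\fs_j)$. It suffices to prove that $\cO(\fg,\fh)=\cO(\fg,\fh')$ for $\fh':=[\fh,\fh]$.

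A generic $x\in\fh^\perp$ is semisimple, and \eqref{eq:sandwich} at the point $[e,x]$ reads $[\fg_x,\fg_x]\subseteq\fh_x\subseteq\fg_x$. In particular, $[\fh_x,\fh_x]=[\fg_x,\fg_x]$. Now let $x'=x+z$ be generic in $(\fh')^\perp=\fh^\perp\oplus\fz(\fh)$. Its stabilizer $\fh'_{x'}=\fh'\cap\fh_x$ also lies between $[\fg_x,\fg_x]$ and $\fg_x$. Applying the previous observation to $\fh'$, we get
$$[\fg_{x'},\fg_{x'}]=[\fh'_{x'},\fh'_{x'}]=[\fg_x,\fg_x].$$
The Levi subalgebras $\fg_x$ and $\fg_{x'}$ thus have the same dimension, and so do their Richardson orbits. These orbits coincide by \eqref{eq:monotone}.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $H\subseteq G$ be any reductive subgroup, and write $\xi=\sum_j\xi_j$ with $\xi_j\in\fs_j$. The slice $T^*(G/H)_\tau$ is non-empty if and only if the following condition holds: whenever $\fri\subseteq\fs_j$ is an ideal of $\fh$ and $(\fs_j,\fri)$ is isomorphic to a pair in Table \ref{table}, the element $\xi_j$ lies in the closure of the orbit listed for that pair.
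\end{theorem}

\begin{table}[h!]
$$\begin{array}{c|c|c|c|c|c}
 &\fs&\fri&\text{range}&[\fl,\fl]&\cO(\fs,\fri)\\\hline
1&\text{any}&\fs&&\fs&\{0\}\\\hline
2&\fsl_n&\fsl_{n-k}&n\ge2k+2&\fsl_{n-2k}&(2k+1,1^{n-2k-1})\\
3&\fsl_{2n}&\fsp_{2n}&n\ge2&\fsl_2^{\oplus n}&(n,n)\\\hline
4&\fsp_{2n}&\fsp_{2n-2k}&n\ge2k+1&\fsp_{2n-4k}&(4k,2,1^{2n-4k-2})\\
5&\fsp_{2n}&\fsp_{2n-2k}\oplus\fsp_{2k}&n\ge2k+1&\fsl_2^{\oplus k}\oplus\fsp_{2n-4k}&(2k+1,2k+1,1^{2n-4k-2})\\
6&\fsp_{4k}&\fsp_{2k}\oplus\fsp_{2k}&&\fsl_2^{\oplus k}&(2k,2k)\\\hline
7&\fso_n&\fso_{n-k}&n\ge\max(7,2k+3)&\fso_{n-2k}&(2k+1,1^{n-2k-1})\\
8&\fso_{2n}&\fsl_n&n\ge4&\fsl_2^{\oplus\lfloor n/2\rfloor}&(n,n)\\
9&\fso_7&G_2&&\fsl_3&(3,2,2)\\
10&\fso_8&G_2&&\fsl_2&(5,3)\\
11&\fso_9&\mathfrak{spin}_7&&\fsl_3&(5,2,2)\\
12&\fso_{10}&\mathfrak{spin}_7&&\fsl_2&(7,3)\\\hline
13&G_2&A_2&&A_1&G_2(a_1)\\
14&F_4&B_4&&B_3&\widetilde A_2\\
15&F_4&D_4&&A_2\text{ (long)}&C_3\\
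16&E_6&F_4&&D_4&2A_2\\
17&E_6&D_5&&A_3&A_4\\
18&E_6&B_4&&A_1&E_6(a_1)\\
19&E_7&E_6&&D_4&(A_5)''\\
20&E_7&D_6&&(3A_1)''&E_6\\
21&E_8&E_7&&D_4&E_6
\end{array}$$
\caption{Here $k\ge1$, and the embeddings are those of \cite[Table 1]{Los}. Orbits are named by partitions or Bala--Carter labels as in \cite{CM}. In line 8 with $n$ even, the very even orbit meant is the Richardson orbit of $\fgl_2^{\oplus n/2}\subseteq\fgl_n=\fri\oplus\C$.}
\label{table}
\end{table}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:reduction}, we may assume that $\fg$ is simple and $\fh$ is semisimple. The case $\fh=\fg$ is line 1, so suppose that $\fh\neq\fg$. In view of \eqref{eq:monotone}, it suffices to verify the last column of the table and the following claim: either $\cO(\fg,\fh)$ is regular, or it equals $\cO(\fg,\fri)$ for an ideal $\fri$ of $\fh$ that occurs in the table.

By \cite[Theorem 1.3]{Los}, $\fh$ has an ideal $\fh^{\mathrm{ess}}$ with the same Cartan space as $\fh$. This ideal is either zero or, up to an automorphism of $\fg$, one of the items 1--24 in \cite[Table 1]{Los}. If it is zero, then $\fl=\ft$ and $\cO(\fg,\fh)$ is regular. For each item, Losev lists dominant weights that span the Cartan space, and the simple roots of $\fl$ are those orthogonal to all of these weights. The items consist of lines 2--21 of our table, with $[\fl,\fl]$ as shown, together with the following pairs.
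\begin{itemize}
\item The pairs $(\fsl_n,\fsl_{n-k}\oplus\fsl_k)$ with $n\ge2k\ge4$. If $n\le2k+1$, then $\fl=\ft$. Otherwise $\fl$ is the same as for the ideal $\fsl_{n-k}$ in line 2.
\item The pairs $(\fsp_{2n},\fsp_{2n-4}\oplus\fsl_2\oplus\fsl_2)$ with $n\ge3$. If $n\le4$, then $\fl=\ft$. Otherwise $\fl$ is the same as for the ideal $\fsp_{2n-4}$ in line 4.
\item The pairs $(\fso_{2n},\fso_{n+1})$ and $(E_6,A_5)$. Here $\fl=\ft$, since each subalgebra is an ideal in an $\fa$-regular symmetric subalgebra \cite[\S5.5.2]{CvP}.
\end{itemize}
This proves the claim.

It remains to find the Richardson orbit of $\fl$ in each line. In lines 2 and 3, its partition is the transpose of the list of block sizes of $\fl$. In lines 4--12 we apply the induction rule of \cite[\S7.3]{CM}. One starts from the zero orbit of the orthogonal or symplectic factor of $\fl$. For each factor $\fgl_d$, one adds $2$ to the first $d$ parts and takes the collapse. A collapse is needed only at the first step of line 4, where $(3,1^{2n-4k-1})$ becomes $(2,2,1^{2n-4k-2})$.

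In lines 13 and 18, the orbit has codimension $\rk\fg+2$ and is therefore subregular. In lines 14, 16, 17 and 19--21, label the simple roots of $\fl$ by $0$ and the other simple roots by $2$. The result is the weighted Dynkin diagram of the listed orbit \cite[\S8.4]{CM}, and an even orbit is the Richardson orbit of the degree-zero part of its grading. Line 15 is given by the tables of induced orbits in \cite{dGE}.
\end{proof}

\begin{example}
Let $H\subseteq\mathrm{SL}_n$ be a Levi subgroup whose largest block has size $n-k$. If $n\le2k+1$, then no ideal of $\fh$ occurs in Table \ref{table}, and every slice is non-empty. Otherwise line 2 applies, and $T^*(\mathrm{SL}_n/H)_\tau$ is non-empty exactly when the matrix $\xi$ has rank at most $2k$. All of the non-empty slices are connected.
\end{example}

\end{document}
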